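# Global Existence and Asymptotics of a Special Solution to the (3,4) String Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the solution of the $(3,4)$ string equation selected by the critical quartic 2-matrix model has no singularities at real values of its three parameters, nor in a complex half-space. It was previously known to exist only asymptotically, on one side of a critical surface. We extend the topological expansion of its $\tau$-function to the entire complement of that surface. At every point of the surface except the origin, we obtain a limit to an explicitly identified tritronquée solution of Painlevé I, which settles a conjecture of Hayford. The main tool is a theorem of Lee–Yang type for quartic integrals with complex mass.

## 1. Introduction.

The subject of this paper is the $(3,4)$ string equation

$$
\begin{cases}
0=\frac12V''-\frac32UV+\frac52t_5V+t_2,\\[2pt]
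0=\frac1{12}U^{(4)}-\frac34UU''-\frac38(U')^2+\frac32V^2+\frac12U^3-\frac5{12}t_5(3U^2-U'')+t_1,
\end{cases}\tag{1.1}
$$

where $'=\partial/\partial t_1$. It was derived in [BDKS90, CGM90, GM90] as the continuum limit of the Ising model on random surfaces. Its Hamiltonian and isomonodromic descriptions are due to Hayford [Hay24].

The matrix model selects the solution whose nonzero Stokes multipliers are $s_5=s_{-2}=s_{-6}=1$ and $s_2=s_6=s_{-3}=-1$. In the gauge of [Hay25, §2], it is defined as follows.

**Riemann–Hilbert Problem 1.1.** Find a $3\times3$ matrix $\mathbf X(\zeta)$, analytic off eight rays oriented away from $0$ and bounded near $0$, such that $\mathbf X_+=\mathbf X_-J$ on these rays, where

| $\arg\zeta$ | $J$ | $\arg\zeta$ | $J$ |
|---|---|---|---|
| $\pi$ | $(-i\sigma_2)\oplus1$ | $0$ | $1\oplus(-i\sigma_2)$ |
| $\pm11\pi/14$ | $\mathbb I-E_{21}$ | $\pm3\pi/14$ | $\mathbb I-E_{32}$ |
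| $-5\pi/14$ | $\mathbb I+E_{12}$ | $9\pi/14$ | $\mathbb I+E_{23}$ |

As $\zeta\to\infty$ with $\pm\operatorname{Im}\zeta>0$, we require

$$
\mathbf X=\big[\mathbb I+O(\zeta^{-1})\big]\frac i{\sqrt3}\operatorname{diag}(\zeta^{1/3},1,\zeta^{-1/3})\begin{pmatrix}1&\omega&\omega^2\\1&1&1\\1&\omega^2&\omega\end{pmatrix}e^{\operatorname{diag}(\vartheta_1,\vartheta_2,\vartheta_3)}\,\Sigma_\pm .
$$

Here $\omega=e^{2\pi i/3}$, $\Sigma_+=1\oplus\sigma_1$, $\Sigma_-=\sigma_3\oplus1$, and

$$\vartheta_j=\omega^{j-1}\big(\tfrac37\zeta^{7/3}+t_1\zeta^{1/3}\big)+\omega^{1-j}\big(t_5\zeta^{5/3}+t_2\zeta^{2/3}\big).$$

Hayford [Hay25] solved this problem for large parameters on one side of a critical surface. He found the asymptotics of the $\tau$-function there, and along two curves on the surface. Duits, Hayford and Lee [DHL26] have since proved that the critical partition function of the 2-matrix model converges to this $\tau$-function, at real parameters outside its singular set. To our knowledge, nothing was known about that set at finite parameter values or beyond the critical surface.

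For rank 2 problems, absence of poles has been proved by a vanishing lemma [CV07] and by explicit approximation [CHT14]. We use a different mechanism: a positivity property that holds for matrices of finite size and survives the scaling limit.

### 1.1. Isomonodromic $\tau$-function.

Put $T:=U^2-\frac13U''$. We use two facts from [Hay24], combined in the first case with standard analytic Fredholm theory [FIKN06].

**(H1)** If Problem 1.1 is solvable at some point, it determines a solution of (1.1) that is meromorphic in $t_1$. The problem is solvable wherever this solution is regular.

**(H2)** The $\tau$-function satisfies
$$\mathbf d\log\tau=\tfrac12(H_1\,dt_1+H_2\,dt_2+H_5\,dt_5).$$
The Hamiltonians $H_k$ are polynomials in $t_1,t_2,t_5,U,V,T,U',V',T'$, even in $(U',V',T')$. Give $t_5,U,V,T,t_2,t_1$ the weights $2,2,3,4,5,6$, and let a prime add $1$. Then $t_kH_k$ is homogeneous of weight $14$. Since the $H_k$ Poisson commute, the total derivatives $\partial H_k/\partial t_j$ are again even homogeneous polynomials. In particular,

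$$U=-2\,\partial_{t_1}^2\log\tau,\qquad V=\partial_{t_1}\partial_{t_2}\log\tau.\tag{1.2}$$

### 1.2. Statement of results.

Let $\mathcal X:=\mathbb R^2\times\{\text{closed lower half-plane}\}$. This set contains $\mathbb R^3$.

**Theorem 1.1.** *Problem 1.1 is solvable for every $(t_5,t_2,t_1)\in\mathcal X$, so $U$, $V$ and $\log\tau$ have no singularities there. On $\mathcal X$,*

$$\operatorname{Im}\begin{pmatrix}U&2V\\2V&T\end{pmatrix}\ \ge\ 0.\tag{1.3}$$

*For given real $t_5,t_2$, no other solution of (1.1) is holomorphic and satisfies (1.3) in $\operatorname{Im}t_1<0$.*

In particular, the real singular set excluded in [DHL26] is empty.

Next, rescale by

$$(t_5,t_2,t_1)=(\hbar^{-2/7}\eta,\ \hbar^{-5/7}\mu,\ \hbar^{-6/7}\nu),\qquad(U,V,T)=(\hbar^{-2/7}u,\ \hbar^{-3/7}v,\ \hbar^{-4/7}\theta).\tag{1.4}$$

Write $P=(\eta,\mu,\nu)$, and let $\tau(P|\hbar)$ be the rescaled $\tau$-function. The leading-order equation is

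$$\nu+\tfrac12\varsigma^3-\tfrac54\eta\varsigma^2+\frac{6\mu^2}{(5\eta-3\varsigma)^2}=0.\tag{1.5}$$

For real $\eta,\mu$, let $u_c\ge\max(0,\frac53\eta)$ be the unique solution of $9u_cw_c^4=8\mu^2$, where $w_c:=u_c-\frac53\eta$. Put
$$\nu_c:=-\tfrac12u_c^3+\tfrac54\eta u_c^2-\tfrac34u_cw_c^2.$$
The *critical surface* is $\mathfrak W:=\{\nu=\nu_c\}$. It contains the curves
$$\gamma_+=\{(\eta,0,\tfrac{125}{108}\eta^3):\eta>0\},\qquad\gamma_-=\{(\eta,0,0):\eta<0\}.$$
The region treated in [Hay25] is $D=\{P\in\mathbb R^3:\nu<\nu_c\}$.

We show in Section 4 that the root $\varsigma\sim(-2\nu)^{1/3}$ of (1.5) continues analytically from $D$ to $\mathcal X\setminus\mathfrak W$. It is non-real for real $\nu>\nu_c$.

**Theorem 1.2.** *As $\hbar\to0$, uniformly on compact subsets of $\mathcal X\setminus\mathfrak W$,*

$$\hbar^2\,\mathbf d\log\tau(P|\hbar)\sim\sum_{g\ge0}\hbar^{2g}\,\mathbf d\varpi_g(P),$$

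*with analytic coefficients $\varpi_g$. In particular,*
$$\tau(P|\hbar)=C(\hbar)\,\chi^{-1/24}e^{\varpi_0/\hbar^2}\big[1+O(\hbar^2)\big],$$
*where*

$$\varpi_0=-\frac{\varsigma^5(54\varsigma^2-245\eta\varsigma+280\eta^2)}{1344}-\frac{\mu^2\varsigma^2(50\eta^2-80\eta\varsigma+27\varsigma^2)}{8(5\eta-3\varsigma)^2}+\frac{\mu^4(25\eta-24\varsigma)}{(5\eta-3\varsigma)^4},$$

$$\chi=\varsigma(5\eta-3\varsigma)^2-\frac{72\mu^2}{(5\eta-3\varsigma)^2}.$$

On $D$, this is [Hay25, Theorems 1.1 and 1.2]. The surface $\mathfrak W$ has to be removed, because $\chi$ vanishes on it.

To describe what happens on $\mathfrak W$, let $q$ be the tritronquée solution of $q''=6q^2+x$ with

$$q(x)\sim q_0(x):=\sqrt{-x/6},\qquad-\tfrac{2\pi}5<\arg(-x)<\tfrac{6\pi}5$$

(see [JK01]). Put $\mathcal H:=\frac12(q')^2-2q^3-xq$, so that $\mathcal H'=-q$.

Fix $P_0=(\eta_0,\mu_0,\nu_0)\in\mathfrak W\setminus\{0\}$. For $p=(\eta_1,\mu_1,\nu_1)$, define

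$$c_0:=\Big(\frac2{w_c+4u_c}\Big)^{1/5},\qquad\ell_\pm(p):=c_0\Big(\nu_1\pm\sqrt{2u_c}\,\mu_1+\tfrac54u_c(2w_c-u_c)\eta_1\Big).$$

Let $I=\{\operatorname{sgn}\mu_0\}$ if $\mu_0\ne0$, let $I=\{+\}$ on $\gamma_-$, and let $I=\{+,-\}$ on $\gamma_+$. Let $Q$ be a quadratic polynomial whose first and second derivatives at $P_0$ are the limits of those of $\varpi_0$.

**Theorem 1.3.** *Put $P=P_0+\hbar^{4/5}p$. As $\hbar\to0$, locally uniformly in $p\in\mathcal X$,*

$$\hbar^{-2/5}(u-u_c)\longrightarrow2c_0^2\sum_{\alpha\in I}q(\ell_\alpha(p)),$$

$$\mathbf d_p\big[\log\tau(P|\hbar)-\hbar^{-2}Q(P)\big]\longrightarrow\sum_{\alpha\in I}\mathcal H(\ell_\alpha(p))\,\mathbf d\ell_\alpha .$$

**Remark 1.1.** Restricting $p$ to a line gives the limit predicted in [Hay25, Conjecture 1]. On $\gamma_-$, the theorem also shows that the limiting transcendent is tritronquée, which was left open there.

The limits of the $\tau$-differential are printed as $-\mathcal H\,dx$ in [Hay25]. With the normalization (1.2) the sign is $+$, and on $\gamma_+$ there are two summands. Our formula for $u$ agrees exactly with both corollaries in [Hay25].

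### 1.3. Notations.

We write $E_{ij}$ for the matrix units, $\sigma_j$ for the Pauli matrices, and $\mathbb H$ for the open upper half-plane. From now on $z:=-t_1$ and $\xi:=-\nu$, and primes denote derivatives in these variables. This does not alter (1.1).

A *Pick function* is a holomorphic function $M$ on $\mathbb H$ or $\mathbb H^2$, with values in symmetric matrices, such that $\operatorname{Im}M\ge0$. We use three standard properties.

- **(P1)** On a compact set, $\|M\|$ is bounded by a constant multiple of its value at a fixed point.
- **(P2)** In each variable, $\|M^{(k)}(z)\|\le C_k\|\operatorname{Im}M(z)\|/(\operatorname{Im}z)^k$ for $k\ge1$.
- **(P3)** If $M$ continues meromorphically across $\mathbb R$, its real poles are simple.

## 2. Preliminary Results.

Put $\mathbf m=(u,v,\theta)$ and $w=u-\frac53\eta$. Eliminating $U^{(4)}$ turns (1.1) into

$$\hbar^2\mathbf m''=\mathcal F(\mathbf m;P)+\big(0,0,\tfrac12\hbar^2(u')^2\big),\tag{2.1}$$

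$$\mathcal F=\big(3u^2-3\theta,\ \ 3wv-2\mu,\ \ 3w\theta-u^3+6v^2+4\nu\big).$$

The unscaled equation is the case $\hbar=1$. The equation $\mathcal F=0$ reads

$$\theta=u^2,\qquad3wv=2\mu,\qquad\xi=\tfrac12u^3-\tfrac54\eta u^2+\tfrac32v^2.\tag{2.2}$$

At a solution of (2.2), the Jacobian of $\mathcal F$ in $\mathbf m$ satisfies

$$\mathsf A=\begin{pmatrix}6u&0&-3\\3v&3w&0\\0&12v&3w\end{pmatrix},\qquad\det(\mathsf A+\kappa)=(\kappa+6u)(\kappa+3w)^2-108v^2.\tag{2.3}$$

For real $\eta,\mu$ and $\hbar\ge0$, a *Pick solution* is a solution of (2.1) on $\xi\in\mathbb H$ for which $\begin{pmatrix}u&2v\\2v&\theta\end{pmatrix}$ is a Pick function.

**Lemma 2.1.** *For $\hbar=0$ and given $(\eta,\mu)$, there is at most one Pick solution $\mathbf m_0$. It satisfies $u\sim(2\xi)^{1/3}$ and $v\to0$ at infinity. If $\hbar_k\to0$ and $(\eta_k,\mu_k)\to(\eta,\mu)$, then any corresponding Pick solutions converge to $\mathbf m_0$, locally uniformly in $\mathbb H$.*

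*Proof.* Let $\hbar=0$. Then $u$ is algebraic in $\xi$, and positivity gives

$$4(\operatorname{Im}v)^2\le\operatorname{Im}u\,\operatorname{Im}u^2.\tag{2.4}$$

If $u$ stayed bounded as $\xi\to i\infty$, then $v\sim\pm(2\xi/3)^{1/2}$, contradicting (2.4). So $u\to\infty$, $v\to0$ and $u^3\sim2\xi$. The conditions $\operatorname{Im}u\ge0$ and $\operatorname{Im}u^2\ge0$ select the principal cube root. This proves uniqueness.

For a sequence of Pick solutions, let $\rho$ be the value of $|u|^{1/2}+|v|^{1/3}+|\theta|^{1/4}$ at $\xi=i$. Suppose $\rho\to\infty$ along a subsequence. The triples $(u/\rho^2,v/\rho^3,\theta/\rho^4)$ retain the Pick property. By (P1), they have a nonzero subsequential limit. By (2.1), this limit satisfies $\theta=u^2$, $uv=0$ and $u^3+3v^2=0$, so it is zero, a contradiction.

Thus the sequence is a normal family, and each of its limits is a Pick solution with $\hbar=0$. ∎

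**Lemma 2.2.** *Let $\mathsf A$ be a square matrix with no eigenvalue in $(-\infty,0]$. There are $\kappa,K>0$ with the following property. Let $\Gamma\subset\mathbb C$ be the graph of a $C^1$ function of slope at most $\kappa$ over a compact interval. Let $\mathbf x$ be holomorphic near $\Gamma$, and put $\langle\mathbf x\rangle=|\mathbf x|+|\mathbf x'|$. If $|\mathbf x''-\mathsf A\mathbf x|\le\kappa\langle\mathbf x\rangle+\beta$ on $\Gamma$ for a constant $\beta$, then*

$$\langle\mathbf x\rangle(s)\le K\beta+Ke^{-\kappa\operatorname{dist}(s,\partial\Gamma)}\max_{\partial\Gamma}\langle\mathbf x\rangle,\qquad s\in\Gamma.$$

*Proof.* As a function of $t=\operatorname{Re}s$, the vector $\mathbf y=(\mathbf x,\mathbf x')$ satisfies $\dot{\mathbf y}=\mathsf B\mathbf y+O(\kappa|\mathbf y|+\beta)$, where $\mathsf B$ has no eigenvalue on $i\mathbb R$. Integrate the stable components forward and the unstable ones backward. With $d(t)$ the distance to the endpoints, this gives

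$$|\mathbf y(t)|\le Ce^{-cd(t)}\max_{\partial\Gamma}|\mathbf y|+C\int e^{-c|t-t'|}\big(\kappa|\mathbf y(t')|+\beta\big)\,dt'.$$

Divide by $\beta+e^{-cd(t)/2}\max_{\partial\Gamma}|\mathbf y|$ and take the supremum. For small $\kappa$, the term containing $\kappa$ is absorbed. ∎

**Lemma 2.3.** *Fix $t_5,t_2$. At most one solution of (1.1) satisfies $U\sim(2z)^{1/3}$ and $V=o(z^{1/2})$ in an open sector containing the ray $\arg z=3\pi/7$. Likewise, $q$ is the only Painlevé I solution with $q\sim q_0$ in an open sector containing $\arg(-x)=2\pi/5$.*

*Proof.* Put $k=(2z)^{1/6}$ and $s=\frac37k^7$, so that $ds=k\,dz$. Let $\mathbf x$ be the difference of the vectors $(U/k^2,V/k^3,T/k^4)$ for two solutions.

By (2.1) and Cauchy's estimates, $\mathbf x$ is bounded in a sector around the positive imaginary $s$-axis, and there

$$\mathbf x_{ss}=\mathsf A\mathbf x+o(|\mathbf x|+|\mathbf x_s|).$$

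Here $\mathsf A$ is (2.3) with $u=w=1$ and $v=0$. It is diagonalizable, with eigenvalues $6,3,3$.

Lemma 2.2, applied on horizontal segments, shows that $(\mathbf x,\mathbf x_s)=O(e^{-cr})$ at $s=ir$. Along the imaginary axis, however, the limiting system is diagonalizable with purely imaginary exponents. By Gronwall's inequality, a nonzero solution is at least $e^{-o(r)}$ in norm. Hence $\mathbf x=0$.

For Painlevé I, use the same argument with $s$ proportional to $(-x)^{5/4}$. ∎

## 3. Existence of the Solution for All Real Values of the Parameters.

We first construct a Pick solution from the 2-matrix model. We then identify it with the solution of Problem 1.1.

### 3.1. A zero-free half-space for quartic integrals.

Let $\mathfrak S$ be the set of complex symmetric $l\times l$ matrices $A$ with $\operatorname{Im}A>0$. Let $B_1,B_2,\dots$ be finitely many real symmetric matrices such that

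$$\sum_j(\phi^{\mathsf T}B_j\phi)(\psi^{\mathsf T}B_j\psi)\ge0\qquad\text{for all }\phi,\psi\in\mathbb R^l.\tag{3.1}$$

For $t\ge0$, define

$$Z_t(A)=\int_{\mathbb R^l}\exp\Big(\frac i2\phi^{\mathsf T}A\phi-\frac t8\sum_j(\phi^{\mathsf T}B_j\phi)^2\Big)\,d\phi.$$

Write $\langle\cdot\rangle$ for the normalized complex expectation, and put $G_t:=i\langle\phi\phi^{\mathsf T}\rangle$. Thus $\mathbf d\log Z_t=\frac12\operatorname{tr}(G_t\,dA)$.

**Proposition 3.1.** *The function $Z_t$ has no zeros in $\mathfrak S$. Moreover $\operatorname{Im}G_t\ge0$ there, and $\|G_t(A)\|\le1/y$ whenever $\operatorname{Im}A\ge y>0$.*

The proof uses a complex Burgers equation whose characteristics remain in $\mathfrak S$. This idea is modeled on subordination in free probability [Bia97, HRS07]. Propagating zero-freeness by a differential operator is also the principle behind [LS81].

*Proof.* The matrix $G_0=-A^{-1}$ has the stated properties. Let $\Xi=\sum g_jB_j$, with independent standard normal variables $g_j$. Then
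$$Z_t(A)=\mathbb E\,Z_0(A+\sqrt t\,\Xi).$$

Fix $t_0$. If $\operatorname{Im}A\ge y$, integrating $\mathbf d\log Z_0$ along a real segment gives

$$\big|Z_t(A)/Z_0(A)-1\big|\le\mathbb E\,e^{l\sqrt t\|\Xi\|/2y}-1.$$

So for some large $y_0$ and all $t\le t_0$, the function $G_t$ is holomorphic on $\mathfrak S_0=\{\operatorname{Im}A>y_0\}$. By Cauchy's estimates, it and each of its derivatives are bounded there.

The heat equation $\partial_tZ=\frac12\sum\partial_{B_j}^2Z$ gives, on $\mathfrak S_0$,

$$\partial_tG=\tfrac12\sum_j\partial_{B_j}^2G+DG[\mathcal B(G)],\qquad\mathcal B(G):=\tfrac12\sum_j\operatorname{tr}(B_jG)B_j.\tag{3.2}$$

By (3.1), the real linear map $\mathcal B$ preserves positive semidefiniteness.

Let $s=t_0/K$, with $K$ a large integer. Define $\Gamma_0=G_0$ and

$$\Gamma_{k+1}(A)=\mathbb E\,\Gamma_k\big(A+\sqrt s\,\Xi+s\,\mathcal B(\Gamma_k(A))\big).$$

If $\operatorname{Im}\Gamma_k\ge0$, the argument on the right has imaginary part at least $\operatorname{Im}A$. By induction, every $\Gamma_k$ is holomorphic on all of $\mathfrak S$ and satisfies both inequalities of the proposition.

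Put $e_k=\sup_{\mathfrak S_0}\|\Gamma_k-G_{ks}\|$. In the recursion, replace the outer $\Gamma_k$ by $G_{ks}$, at a cost of at most $e_k$. Taylor's formula and (3.2) then give

$$e_{k+1}\le(1+Cs)e_k+Cs^{3/2}.$$

Hence $\Gamma_K\to G_{t_0}$ on $\mathfrak S_0$ as $K\to\infty$. By Vitali's theorem, $\Gamma_K$ converges on $\mathfrak S$ to a holomorphic function $\Gamma$ satisfying both inequalities.

The identity $\mathbf dZ_{t_0}=\frac12Z_{t_0}\operatorname{tr}(\Gamma\,dA)$ extends from $\mathfrak S_0$ to the connected set $\mathfrak S$. It follows that $Z_{t_0}$ has no zeros there, and that $G_{t_0}=\Gamma$. ∎

### 3.2. The 2-matrix model.

For $N>0$, consider

$$\mathcal Z_k(a,b)=\iint\exp\Big[-N\operatorname{tr}\Big(\tfrac a2X^2+\tfrac b2Y^2-XY-\tfrac14X^4-\tfrac14Y^4\Big)\Big]dX\,dY,$$

where $e^{i\pi/4}X$ and $e^{i\pi/4}Y$ range over Hermitian $k\times k$ matrices. For real $a,b$, this is a rescaling of the model in [DHL26] with negative coupling.

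**Corollary 3.1.** *For every $k$, we have $\mathcal Z_k\ne0$ when $\operatorname{Im}a,\operatorname{Im}b\ge0$. Let $C_k$ be the $2\times2$ covariance matrix of $(\operatorname{tr}X,\operatorname{tr}Y)$. Then $-C_k$ is a Pick function on $\mathbb H^2$, and*
$$\|C_k\|\le\frac k{Ny},\qquad y=\min(\operatorname{Im}a,\operatorname{Im}b).$$

*Proof.* Put $\phi=(\hat X,\hat Y)=e^{i\pi/4}(X,Y)$. The integral has the form $Z_t(A)$, with
$$A=N\begin{pmatrix}a&-1\\-1&b\end{pmatrix}\otimes\mathbb I.$$
The quadratic forms $\phi^{\mathsf T}B_j\phi$ are the coordinates of $\hat X^2$ and $\hat Y^2$ in an orthonormal basis. Condition (3.1) holds because $\operatorname{tr}(\hat X_1^2\hat X_2^2)\ge0$ for Hermitian matrices.

The matrix $-C_k/k$ is the compression of $G_t$ to the two scalar directions. This proves everything on $\mathbb H^2$.

Finally, $\mathcal Z_k$ is entire, and $\partial_\zeta\log\mathcal Z_k(a+\zeta,b+\zeta)$ is a Pick function of $\zeta$. A zero at $\zeta=0$ would make it behave like a positive multiple of $1/\zeta$, which is impossible. ∎

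We recall the algebraic structure of the model, which goes back to Mehta [Meh81]. Up to a constant, $\mathcal Z_k=\prod_{j<k}h_j$, where the $h_j$ are the norms of the monic biorthogonal polynomials $\pi_j(x),\tilde\pi_j(y)$ for the scalar weight. By Corollary 3.1, these polynomials all exist. They satisfy

$$x\pi_k=\pi_{k+1}+R_k\pi_{k-1}+S_k\pi_{k-3},$$

and similarly for $\tilde\pi_k$, with coefficients $\tilde R_k,\tilde S_k$. Put $f_k=h_k/h_{k-1}$. Differentiating twice in linear sources gives
$$C_k=\begin{pmatrix}R_k&f_k\\f_k&\tilde R_k\end{pmatrix}.$$

Integration by parts gives $S_k=\tilde S_k=-f_kf_{k-1}f_{k-2}$ and

$$\tilde R_k=f_k\alpha_k,\qquad R_k=f_k\beta_k,\qquad k/N=f_k(\alpha_k\beta_k-1+\Pi_k),\tag{3.3}$$

where

$$\alpha_k=a-R_{k-1}-R_k-R_{k+1},\qquad\beta_k=b-\tilde R_{k-1}-\tilde R_k-\tilde R_{k+1},$$
$$\Pi_k=f_{k+2}f_{k+1}+f_{k+1}f_{k-1}+f_{k-1}f_{k-2}.$$

Write $\pi_k=x^k+c_kx^{k-2}+\cdots$, so that $R_k=c_k-c_{k+1}$. Differentiating the biorthogonality relations gives

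$$\partial_a\log h_k=-\tfrac N2(R_k+R_{k+1}),\quad\partial_ac_k=\tfrac N2(R_kR_{k-1}+S_{k+1}+S_k),\quad\partial_bc_k=\tfrac N2f_kf_{k-1},$$

and the symmetric identities. With $\nabla X_k:=X_{k+1}-X_{k-1}$, it follows that

$$\partial_a\log f=-\tfrac N2\nabla R,\qquad\partial_b\log f=-\tfrac N2\nabla\tilde R,\qquad\partial_bR=-\tfrac N2f\,\nabla f,\tag{3.4}$$

$$(\partial_a+\partial_b)(R-\tilde R)=-\tfrac N2\big(R\,\nabla R-\tilde R\,\nabla\tilde R\big).\tag{3.5}$$

### 3.3. The scaling limit.

**Proposition 3.2.** *For all real $t_5,t_2$, equation (1.1) has a Pick solution.*

The formal expansion below is that of [BDKS90, CGM90, GM90]. The convergence theorem of [DHL26] presupposes that the limit is regular. We obtain compactness from Corollary 3.1 instead.

*Proof.* For $(z_1,z_2)\in\mathbb H^2$, put

$$N=\tfrac98\epsilon^{-7},\qquad m_0=4+\tfrac{20}3t_5\epsilon^2,$$
$$a=m_0+\tfrac43t_2\epsilon^5+\tfrac43\epsilon^6z_1,\qquad b=m_0-\tfrac43t_2\epsilon^5+\tfrac43\epsilon^6z_2.$$

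Choose $\epsilon=\epsilon_n\to0$ so that

$$3n/N=\tfrac14m_0^2-\tfrac23-\tfrac{250}{81}t_5^3\epsilon^6.$$

Throughout the proof, $k=n+j$ with $j$ fixed but arbitrary.

The limiting parameters are $a=b=4$ and $k/N=10/9$. For these values, (3.3) has the constant solution $C_c=\frac13\begin{pmatrix}2&1\\1&2\end{pmatrix}$. On alternating perturbations $(-1)^k(r,\tilde r,\varphi)$ of $(R,\tilde R,f)$, the linearization at $C_c$ is

$$3\tilde r=r+6\varphi,\qquad3r=\tilde r+6\varphi,\qquad14\varphi+3(r+\tilde r)=0.\tag{3.6}$$

This system has only the zero solution.

Define $F,E,W$ by

$$3f=\sigma=1+F,\qquad\tfrac32(R+\tilde R)=2+F+E,\qquad\tfrac32(R-\tilde R)=W,$$

and put $m=4+e=\frac12(a+b)$. Let $\Delta$ be the forward difference and $L$ the central second difference in $k$. Then $2\Delta=\nabla+L$ and $\nabla^2=4L+L^2$. Where $\sigma\ne0,-1$, equations (3.3) become

$$(2+F)E=e\sigma-F^2-\tfrac13\sigma L(F+E),\tag{3.7}$$
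$$LW=\tfrac32(a-b)-3FW/\sigma,\tag{3.8}$$
$$\frac{3k}N=\frac\sigma{(1+\sigma)^2}\Big(m-\tfrac13L(F+E)\Big)^2-\frac{W^2}\sigma-\sigma+\sigma\Pi.\tag{3.9}$$

Also, (3.4) and (P2) give

$$\|C_{k+1}-C_{k-1}\|\le\frac{K\|C_k-C_c\|}{Ny\,|f_k|},\qquad y=\min(\operatorname{Im}a,\operatorname{Im}b).\tag{3.10}$$

*Step 1: approach to $C_c$.* Let $\Lambda(y)=\max_{j=0,1}\|C_{n+j}-C_c\|$, evaluated where $\frac43\epsilon^6z_1=\frac43\epsilon^6z_2=iy$. We claim that $\Lambda(\frac43\epsilon^6)\to0$.

By Corollary 3.1, the $C_{n+j}$ have subsequential limits as functions of $(a,b)\in\mathbb H^2$. These satisfy (3.3) with $k/N=10/9$.

Take $a=b=m$ with $\operatorname{Im}m$ large. Solving (3.3) for $f_k,R_k,\tilde R_k$ defines a contraction of the unit ball of $\ell^\infty$. So the limit is unique, is independent of $j$, and has $R=\tilde R$. By (3.9),

$$m^2=\frac{(1+\sigma)^2(10+3\sigma-\sigma^3)}{3\sigma},$$

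and this persists for all $m\in\mathbb H$. The logarithmic derivative of the right side is

$$-\frac{(1-\sigma)^2(4\sigma^2+10\sigma+10)}{\sigma(1+\sigma)(10+3\sigma-\sigma^3)},$$

which is negative on $(0,1)$. Thus the branch that vanishes at infinity continues along $m>4$, and tends to $1$ at $m=4$. Therefore
$$\lim_{y\to0}\limsup_{n\to\infty}\Lambda(y)=0.$$

If the claim fails, then for any sufficiently small $\kappa>0$ there is a subsequence with $\Lambda(y_n)=\kappa$, where $\frac43\epsilon^6\le y_n\to0$. Since $Ny_n\to\infty$, (3.10) yields in the limit a 2-periodic solution of (3.3). It has the limiting parameters and lies at distance $\kappa$ from $C_c$.

By the nondegeneracy of (3.6), this solution is constant. Equations (3.8) and (3.9) then give $FW=0$ and $W^2/\sigma=\frac43F^3+O(F^4)$. So $F=W=0$, and $E=0$ by (3.7). This is a contradiction.

*Step 2: bounds on differences.* Define $\rho\ge\epsilon$ by $\rho^2=\epsilon^2+\Lambda(\frac43\epsilon^6)$, so that $\rho\to0$. All estimates below are locally uniform in $(z_1,z_2)$. Write $X=\mathcal O[r]$ if $\Delta^lX=O(\epsilon^lr)$ for every $l\ge0$. This notation is compatible with products and, by Cauchy's estimates, with $z$-derivatives. We claim that

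$$C-C_c=\mathcal O[\rho^2].\tag{3.11}$$

For $l=0$, the bound follows from (3.10) at $(i,i)$, and then everywhere from (P1).

Assume the bounds up to order $l$. By (3.4), $\nabla C$ is $\epsilon/f$ times a linear expression in the $z$-derivatives of $C$. Hence $\Delta^l\nabla C=O(\epsilon^{l+1}\rho^2)$. In other words, $\Delta^{l+1}C$ alternates in sign up to an error of this size.

Now apply $\Delta^{l+1}$ to the polynomial equations (3.3). Terms in which the differences fall on two or more factors are $O(\epsilon^{l+1}\rho^4)$, and $\Delta(k/N)=O(\epsilon^7)$. What remains is the system (3.6) for $\Delta^{l+1}C_k$, with coefficients perturbed by $o(1)$ and right side $O(\epsilon^{l+1}\rho^2)$. Inverting it proves (3.11).

*Step 3: expansion.* Set $z_1=z_2=z$. From (3.7) we get first $E=\frac e2+\mathcal O[\rho^4]$, and then

$$E=\tfrac e2+\tfrac e4F-\tfrac12F^2-\tfrac16LF+\mathcal O[\rho^6].\tag{3.12}$$

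We also have

$$\frac\sigma{(1+\sigma)^2}=\frac14-\frac{F^2}{16}+\frac{F^3}{16}+O(\rho^8),$$
$$9\Pi=3\sigma^2+6\sigma LF+L^2F+3(\Delta F)^2+O(\rho^7),$$
$$LE=\tfrac e4LF-F\,LF-(\Delta F)^2-\tfrac16L^2F+O(\rho^7).$$

Substitute these in (3.9). The terms of orders $\rho^2$ and $\rho^4$ cancel, leaving

$$-\epsilon^6\big(\tfrac83z+\tfrac{250}{81}t_5^3\big)=\tfrac43F^3-\tfrac e2F^2-\frac{W^2}\sigma+\big(2F-\tfrac e3\big)LF+(\Delta F)^2+\tfrac29L^2F+O(\rho^7).\tag{3.13}$$

In particular, $W=O(\rho^3)$.

Next we convert differences into derivatives. Equations (3.4) and (3.5) give

$$\nabla(F+E)=-2\epsilon\,\partial_zF/\sigma,\qquad(2+F+E)\nabla W+W\,\nabla(F+E)=-4\epsilon\,\partial_zW.$$

The first implies $\Delta F=-\epsilon\,\partial_zF+\mathcal O[\epsilon\rho^3]$, and so

$$\Delta^lF=(-\epsilon\,\partial_z)^lF+O(\rho^{l+3}).\tag{3.14}$$

The second implies $\nabla W=-2\epsilon\,\partial_zW+O(\rho^6)$, and so $\nabla^2W=4\epsilon^2\partial_z^2W+O(\rho^6)$. Since $L^2W=O(\rho^6)$ by (3.11), equation (3.8) becomes

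$$\epsilon^2\partial_z^2W=4t_2\epsilon^5-3FW+O(\rho^6).\tag{3.15}$$

*Step 4: passage to the limit.* Suppose $\rho/\epsilon\to\infty$ along a subsequence. By (3.13) and (3.15), any limit $(\bar F,\bar W)$ of $(F/\rho^2,W/\rho^3)$ satisfies $\frac43\bar F^3=\bar W^2$ and $\bar F\bar W=0$. So $F$, $E$ and $W$ are all $o(\rho^2)$, contrary to the definition of $\rho$.

Hence $\rho=O(\epsilon)$. Along a subsequence,
$$-F_n/\epsilon^2\to w=:U-\tfrac53t_5,\qquad-W_n/\epsilon^3\to2V.$$
Equations (3.13)–(3.15) give $V''=3wV-2t_2$ and

$$-\tfrac83z-\tfrac{250}{81}t_5^3=-\tfrac43w^3-\tfrac{10}3t_5w^2-4V^2+\big(2w+\tfrac{20}9t_5\big)w''+(w')^2-\tfrac29w^{(4)}.$$

These are the two equations (1.1).

It remains to check positivity. In the basis $(1,\pm1)/\sqrt2$, the Pick function $3(C_c-C_n)$ equals
$$-\begin{pmatrix}2F+E&W\\W&E\end{pmatrix}.$$
Multiply it on both sides by $\operatorname{diag}(\epsilon^{-1}/\sqrt2,\ \sqrt2\,\epsilon^{-2})$. By (3.12),
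$$(e-2E)/\epsilon^4\to w^2+\tfrac{10}3t_5w-\tfrac13w''=T-\tfrac{25}9t_5^2,$$
and $\operatorname{Im}e=O(\epsilon^6)$. So the imaginary parts converge to the matrix in (1.3). ∎

### 3.4. Deift–Zhou steepest descent.

**Proposition 3.3.** *Fix $t_5,t_2$. Problem 1.1 is solvable for large $z$ in an open sector containing $\arg z=3\pi/7$. In this sector, $U\sim(2z)^{1/3}$ and $V=o(z^{1/2})$.*

*Proof.* Use (1.4) with the complex value $\hbar^{-1/7}=(z/4)^{1/6}$, and put $\lambda=\hbar^{3/7}\zeta$. Then $\nu=-4$ and $\eta,\mu\to0$.

We use the $g$-function, the global parametrix and the Airy parametrices of [Hay25, §3]. Their formulas and matching estimates continue analytically in $\hbar$ and $P$. Only the sign conditions on the contours need to be established anew.

First take $\eta=\mu=0$ and $\arg z=3\pi/7$, so that $\hbar^{-1}\in i\mathbb R_+$. The spectral curve is

$$\lambda=y^3-3y,\qquad g=\tfrac37y^7-3y^5+6y^3-6y,$$

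with branch points $\lambda=\pm2$. The four rays in the left half of the table in Problem 1.1 now have the following arguments:

- $4\pi/7$ and $-\pi$, for the lens boundaries;
- $11\pi/14$, for the cut;
- $-4\pi/7$, for the ray carrying $\mathbb I+E_{12}$.

The cyclic product of these four jumps is $\mathbb I$, so their common endpoint can be moved to $-2$. The other four rays are the negatives of these, and we move their endpoint to $2$.

On the first two sheets, write $y_{1,2}=2\cos(\frac\pi3\mp s)$, so that $\lambda=-2\cos3s$. Then

$$g_2-g_1=\phi(s):=6\sqrt3\big(\sin s-\tfrac17\sin7s\big).$$

The lens jumps contain $e^{\phi/\hbar}$, and the last jump contains $e^{-\phi/\hbar}$. We therefore need $\operatorname{Im}\phi>0$ on the lens boundaries and $\operatorname{Im}\phi<0$ on the last contour. Now

$$\operatorname{Im}\phi(s_1+is_2)=6\sqrt3\big(\cos s_1\sinh s_2-\tfrac17\cos7s_1\sinh7s_2\big)$$

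is positive on $-i\mathbb R_+$ and on $\frac\pi7+i\mathbb R_+$. Also $\phi'=12\sqrt3\sin3s\sin4s$ is positive on $(0,\frac\pi7]$.

Take $-i\mathbb R_+$ as the lower lens boundary. For the upper one, leave $0$ at angle $\pi/6$, run just above $(0,\frac\pi7]$, and continue up the line $\operatorname{Re}s=\frac\pi7$. Take its complex conjugate as the last contour. Draw the cut between the two lens boundaries, continuing $g_1,g_2$ up to it.

These contours have the required signs and asymptotic directions, and they form the standard Airy configuration at $-2$. They lie in $\operatorname{Re}\lambda<0$, because $\operatorname{Re}s<\pi/6$ on them.

Since $(g_3-g_2)(\lambda)=(g_2-g_1)(-\lambda)$, their negatives serve for the other four jumps. The two systems of contours are disjoint.

The inequalities are strict. At infinity they are governed by the leading term of $g$, and at the branch points by a nonzero $3/2$-power. Hence they persist, after a small deformation of the contours, for complex $P$ near $(0,0,-4)$ and $\arg\hbar^{-1}$ near $\pi/2$.

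The small-norm argument of [Hay25, §3] now gives solvability, together with $\hbar^2\,\mathbf d\log\tau=\mathbf d\varpi_0+O(\hbar)$ uniformly in this neighborhood. By (1.2) and Cauchy's estimates, $u\to2$ and $v\to0$, which is the claim. ∎

### 3.5. Proof of Theorem 1.1.

Fix real $t_5,t_2$. A Pick solution exists by Proposition 3.2; take any one. Rescale it by (1.4) and apply Lemma 2.1 with $\eta,\mu\to0$. This gives $U\sim(2z)^{1/3}$ and $V=o(z^{1/2})$ in closed subsectors of $\mathbb H$.

By Lemma 2.3 and Proposition 3.3, this is the solution defined by Problem 1.1. In particular it is unique, and it is meromorphic in $z\in\mathbb C$.

By (P3), the real poles of $U$ and $T$ are at most simple. A simple pole of $U$ would give a triple pole on the left of $U''=3U^2-3T$, and at most a double pole on the right. So $U$ is regular on $\mathbb R$, and hence so is $T$. The equation for $V$ is linear with regular coefficients, so $V$ is regular as well.

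Regularity in all three variables follows from the analytic dependence of solutions of (1.1) on parameters. Now apply (H1) and (H2). ∎

## 4. The Topological Expansion.

From now on, $\mathbf m$ denotes the rescaled special solution. By Theorem 1.1 and Lemma 2.1, $\mathbf m_0$ exists for all real $\eta,\mu$, and it is jointly continuous for $\xi\in\mathbb H$. Being algebraic in $\xi$ and locally bounded, it extends continuously to $\overline{\mathbb H}$. Its first component is $\varsigma$.

For real $u>u_c$, the value of $\xi$ in (2.2) increases with $u$. Consequently, on $\mathfrak W$,

$$\mathbf m_0=\mathbf m_c:=(u_c,v_c,u_c^2),\qquad v_c=\operatorname{sgn}(\mu)\,w_c\sqrt{u_c/2}.$$

**Lemma 4.1.** *For $P\in\mathcal X$, the matrix $\mathsf A(P)$ obtained by evaluating (2.3) at $\mathbf m_0(P)$ has no negative eigenvalue. It is singular only for $P\in\mathfrak W$.*

*Proof.* In $\mathbb H$ we have $\operatorname{Im}u>0$ and $|\operatorname{Im}v|=|v|\operatorname{Im}u/|w|$. So (2.4) gives

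$$|w|^2\operatorname{Re}u\ge2|v|^2,\qquad\operatorname{Re}u\ge0.$$

If $w=ir$ with $r>0$, then (2.2) gives $\operatorname{Im}\xi=-r^3/2<0$. Thus $\operatorname{Re}w$ does not vanish in $\mathbb H$. It is positive near $i\infty$, hence everywhere in $\mathbb H$. The weak inequalities extend to $\overline{\mathbb H}$. For $\kappa\ge0$, therefore,

$$|\kappa+6u|\,|\kappa+3w|^2\ \ge\ 54|u||w|^2\ \ge\ 54|w|^2\operatorname{Re}u\ \ge\ 108|v|^2.$$

The first inequality is strict when $\kappa>0$, so there is no negative eigenvalue.

If $\det\mathsf A=0$, equality holds throughout at $\kappa=0$. Then $u$ and $w$ are real and nonnegative, and $uw^2=2v^2$. By (2.2), $u=u_c$ and $P\in\mathfrak W$. ∎

By the implicit function theorem, $\mathbf m_0$ is analytic near each point of $\mathcal X\setminus\mathfrak W$. If $\varsigma$ is real, the proof shows that $\varsigma\ge\max(0,\frac53\eta)$, which forces $\nu\le\nu_c$. This justifies the description of $\varsigma$ in Section 1.2.

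*Proof of Theorem 1.2.* Since $\mathsf A$ is invertible, (2.1) has a unique formal solution $\sum\hbar^{2g}\mathbf m_g$ with leading term $\mathbf m_0$. Its coefficients are analytic on $\mathcal X\setminus\mathfrak W$.

Fix $G\ge1$ and $P_*\in\mathcal X\setminus\mathfrak W$. Put
$$\mathbf x=\mathbf m-\sum_{g<G}\hbar^{2g}\mathbf m_g,\qquad\langle\mathbf x\rangle=|\mathbf x|+\hbar|\mathbf x'|.$$
Near $P_*$, and as long as $\langle\mathbf x\rangle\le1$,

$$\big|\hbar^2\mathbf x''-\mathsf A(P_*)\mathbf x\big|\le C\big(|P-P_*|+\hbar+\langle\mathbf x\rangle\big)\langle\mathbf x\rangle+C\hbar^{2G}.\tag{4.1}$$

By Lemma 4.1, we can apply Lemma 2.2 in the variable $\xi/\hbar$.

Suppose first that $\xi_*\in\mathbb H$. Then $\langle\mathbf x\rangle\to0$ near $P_*$, by Lemma 2.1. Lemma 2.2, applied on short horizontal segments, improves this to $\langle\mathbf x\rangle=O(\hbar^{2G})$.

Now let $\xi_*$ be real. For small fixed $r$, consider the arcs

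$$\Gamma_s=\big\{\xi_*+y+i\big(r^2-s(r^2-y^2)\big):|y|\le r\big\},\qquad0\le s\le2.\tag{4.2}$$

They have slope at most $4r$ and common endpoints in $\mathbb H$, and they sweep out a neighborhood of $\xi_*$. The estimate $\langle\mathbf x\rangle=O(\hbar^{2G})$ holds on $\Gamma_0\subset\mathbb H$, and in particular at the endpoints.

By (4.1) and Lemma 2.2, there is a fixed $\kappa'>0$ such that $\langle\mathbf x\rangle\le\kappa'$ on $\Gamma_s$ implies $\langle\mathbf x\rangle\le C\hbar^{2G}$ on $\Gamma_s$. Since $\mathbf x$ is meromorphic, continuity in $s$ gives the latter bound on every $\Gamma_s$ once $\hbar$ is small. All constants are uniform for $(\eta,\mu)$ near $(\eta_*,\mu_*)$.

By (H2), there are polynomials $\mathcal G_k$ and $\mathcal G_{jk}$, even in their second argument, such that

$$\hbar^2\partial_k\log\tau=\mathcal G_k(\mathbf m,\hbar\mathbf m',P),\qquad\hbar^2\partial_j\partial_k\log\tau=\mathcal G_{jk}(\mathbf m,\hbar\mathbf m',P).\tag{4.3}$$

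Here the indices refer to $\eta,\mu,\nu$. Hence $\hbar^2\,\mathbf d\log\tau$ has a locally uniform expansion in $\hbar^2$.

The coefficients are closed analytic forms. They are exact because $\mathcal X\setminus\mathfrak W$ is simply connected. On $D$, the first two are $\mathbf d\varpi_0$ and $-\frac1{24}\mathbf d\log\chi$, by [Hay25, Theorem 1.1]. Since $\chi=\frac16\det\mathsf A$ does not vanish on $\mathcal X\setminus\mathfrak W$, these identities extend by analytic continuation. ∎

## 5. Painlevé I Asymptotics.

Fix $P_0\in\mathfrak W\setminus\{0\}$ and put $\delta=\hbar^{1/5}$. Throughout this section, $(\eta_1,\mu_1)$ stays in a bounded subset of $\mathbb R^2$.

### 5.1. Local form of the equation.

Let $\mathsf A_c=\mathsf A(P_0)$. By (2.3), its zero eigenvalue has algebraic multiplicity $|I|$. For $\alpha=\pm$ in $I$, it has the right and left null vectors

$$\mathbf k_\pm=\big(1,\ \mp\sqrt{u_c/2},\ 2u_c\big),\qquad\mathbf l_\pm=\frac{\big(w_c,\ \mp2\sqrt{2u_c},\ 1\big)}{w_c+4u_c}.$$

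These families are dual to each other, so the zero eigenvalue is semisimple. We decompose
$$\mathbf x=\sum_{\alpha\in I}S_\alpha\mathbf k_\alpha+\mathbf x^\perp,$$
with $\mathbf x^\perp$ in the range of $\mathsf A_c$. On that range, $\mathsf A_c$ has no eigenvalue in $(-\infty,0]$, by Lemma 4.1.

Put $\mathbf m=\mathbf m_c+\delta^2\mathbf x$ and $P=P_0+\delta^4p$. Regard $\mathbf x$ as a function of $\xi_1=-\nu_1$. For bounded $\mathbf x$ and $p$, (2.1) becomes

$$\delta^2\mathbf x''=\mathsf A_c\mathbf x+\delta^2\big(\mathcal F_2(\mathbf x)+\mathbf b(p)\big)+O\big(\delta^4(1+|\mathbf x'|^2)\big),\tag{5.1}$$

where

$$\mathcal F_2=\big(3x_1^2,\ 3x_1x_2,\ 3x_1x_3-3u_cx_1^2+6x_2^2\big),\qquad\mathbf b=\big(0,\ -5v_c\eta_1-2\mu_1,\ 4\nu_1-5u_c^2\eta_1\big).$$

When $\mathbf x^\perp=0$, direct substitution gives

$$\mathbf l_\alpha\cdot\big(\mathcal F_2(\mathbf x)+\mathbf b(p)\big)=3S_\alpha^2+2c_0^4\,\ell_\alpha(p).\tag{5.2}$$

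The $2\times2$ matrices associated with the $\mathbf k_\alpha$ are positive semidefinite of rank one, with distinct ranges. So when $\mathbf x^\perp=0$, the Pick condition says exactly that $\operatorname{Im}S_\alpha\ge0$.

By (5.2), we have $|\mathcal F(\mathbf m;P_0)|\ge c|\mathbf m-\mathbf m_c|^2$ near $\mathbf m_c$. The function $\mathbf m_0$ is continuous for $\operatorname{Im}\nu<0$ and tends to $\mathbf m_c$ along the vertical line through $P_0$. By connectedness,

$$\mathbf m_0(P)-\mathbf m_c=O\big(|P-P_0|^{1/2}\big).\tag{5.3}$$

Then (5.2) and the Pick condition give, for $\operatorname{Im}\nu_1<0$,

$$\delta^{-2}\big(\mathbf m_0(P_0+\delta^4p)-\mathbf m_c\big)\longrightarrow2c_0^2\sum_{\alpha\in I}q_0(\ell_\alpha(p))\,\mathbf k_\alpha.\tag{5.4}$$

**Lemma 5.1.** *There are $K,r_0,C>0$ such that, for small $\hbar$ and $K\delta^4\le r\le r_0$,*

$$|\mathbf m-\mathbf m_0|\le C\hbar^2r^{-2},\qquad|\partial_\xi\mathbf m|\le Cr^{-1/2}$$

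*at the point $P=(\eta_0+\delta^4\eta_1,\ \mu_0+\delta^4\mu_1,\ \nu_0-ir)$.*

*Proof.* By (5.3), $\mathsf A(P)-\mathsf A_c=O(r^{1/2})$. By (5.2) and (5.4), its compression to $\ker\mathsf A_c$ is diagonal to leading order, with entries comparable to $r^{1/2}$ in modulus. Taking a Schur complement gives $\|\mathsf A(P)^{-1}\|\le Cr^{-1/2}$.

Let $\mathbf d=\mathbf m-\mathbf m_0$, and suppose that $|\mathbf d|\le\kappa r^{1/2}$ for a small fixed $\kappa$. Then $|\operatorname{Im}\mathbf m|\le Cr^{1/2}$, so (P2) gives
$$|\partial_\xi\mathbf m|\le Cr^{-1/2},\qquad|\partial_\xi^2\mathbf m|\le Cr^{-3/2}.$$
Equation (2.1) yields $\mathsf A(P)\mathbf d=O(|\mathbf d|^2+\hbar^2r^{-3/2})$. Therefore

$$|\mathbf d|\le C\hbar^2r^{-2}=Cr^{1/2}(\delta^4/r)^{5/2}.$$

For large $K$, this is less than $\frac12\kappa r^{1/2}$. The supposition holds at $r=r_0$ by Lemma 2.1, and hence on the whole interval by continuity. ∎

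### 5.2. Proof of Theorem 1.3.

*Convergence in the open half-plane.* By Lemma 5.1 and (P1), the functions $\mathbf x$ form a normal family on $\xi_1\in\mathbb H$. By (5.1), $\mathbf x^\perp=O(\delta^2)$. By (5.2), every limit satisfies

$$S_\alpha''=3S_\alpha^2+2c_0^4\,\ell_\alpha,\qquad\operatorname{Im}S_\alpha\ge0.$$

Thus $S_\alpha/(2c_0^2)$ solves Painlevé I in the variable $\ell_\alpha$.

By Lemma 5.1 and (5.4), this solution is asymptotic to $q_0$ as $\xi_1\to i\infty$. Apply Vitali's theorem to the Pick functions $R^{-1/2}S_\alpha(R\,\xi_1)$ as $R\to\infty$. It extends the asymptotics to closed subsectors of $\mathbb H$.

Lemma 2.3 now gives $S_\alpha=2c_0^2q(\ell_\alpha)$. All poles of $q$ are double, so by (P3) it has none on the real axis.

*Convergence on the real axis.* Use the arcs (4.2) in the variable $\xi_1$, around a given real point. Suppose that on $\Gamma_s$

$$\sum_\alpha\sum_{j=0}^1\big|\partial_{\xi_1}^j\big(S_\alpha-2c_0^2q(\ell_\alpha)\big)\big|+|\mathbf x^\perp|+\delta\,|(\mathbf x^\perp)'|\le1.\tag{5.5}$$

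Then (5.1) gives $\delta^2(\mathbf x^\perp)''-\mathsf A_c\mathbf x^\perp=O(\delta^2)$. The endpoints of $\Gamma_s$ lie in $\mathbb H$. So Lemma 2.2, in the variable $\xi_1/\delta$, gives
$$|\mathbf x^\perp|+\delta\,|(\mathbf x^\perp)'|=O(\delta^2)\quad\text{on }\Gamma_s.$$

Returning to (5.1), we obtain $S_\alpha''=3S_\alpha^2+2c_0^4\ell_\alpha+O(\delta^2)$. Gronwall's inequality, started at an endpoint, shows that the left side of (5.5) is $o(1)$, uniformly in $s$.

By continuity in $s$, this holds on all the arcs. We have proved that, locally uniformly on $\mathcal X$ and with $\xi_1$-derivatives,

$$\mathbf x\longrightarrow2c_0^2\sum_{\alpha\in I}q(\ell_\alpha)\,\mathbf k_\alpha.\tag{5.6}$$

The first component is the statement about $u$.

*The $\tau$-function.* By (4.3) and Theorem 1.2, the first and second derivatives of $\varpi_0$ are $\mathcal G_k(\mathbf m_0,0,P)$ and $\mathcal G_{jk}(\mathbf m_0,0,P)$. They have limits at $P_0$, so $Q$ is well defined. Consider the functions of $p$

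$$\Phi=\log\tau(P|\hbar)-\hbar^{-2}Q(P),\qquad\Phi^0=\hbar^{-2}\big(\varpi_0(P)-Q(P)\big).$$

Below, $\partial_j$ denotes differentiation in $p$.

Expand $\mathcal G_{jk}$ about $(\mathbf m_c,0,P_0)$, and use (5.4) and (5.6). We get constants $c_{jk}^\alpha$, the same in both limits, such that

$$\partial_j\partial_k\Phi\to\sum_\alpha c^\alpha_{jk}\,q(\ell_\alpha),\qquad\partial_j\partial_k\Phi^0\to\sum_\alpha c^\alpha_{jk}\,q_0(\ell_\alpha).$$

By (1.2), the $(\nu_1,\nu_1)$ coefficient is $-c_0^2$. A limit of Hessians is a Hessian, and the functions $q_0''(\ell_\alpha)$ are linearly independent. Comparing fourth derivatives therefore gives
$$c^\alpha_{jk}=-\partial_j\ell_\alpha\,\partial_k\ell_\alpha.$$

Integrate from $p=0$, using (5.3) for domination. Since $(4q_0^3)'=-q_0$, we obtain

$$\partial_k\Phi^0\longrightarrow\sum_\alpha4q_0(\ell_\alpha)^3\,\partial_k\ell_\alpha.\tag{5.7}$$

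It remains to fix the constant of integration in $\partial_k\Phi$. On the segment in Lemma 5.1, that lemma and the evenness of $\mathcal G_{jk}$ give

$$\mathcal G_{jk}(\mathbf m,\hbar\mathbf m',P)-\mathcal G_{jk}(\mathbf m_0,0,P)=O(\hbar^2r^{-2}).$$

Integrate this in $r$, from $r_0$ (where Theorem 1.2 applies) down to $R\delta^4$. The result is

$$\partial_k\Phi-\partial_k\Phi^0=O(1/R)\qquad\text{at }\nu_1=-iR,$$

with a constant independent of $R\ge K$.

The expansion $q=q_0+O(x^{-2})$ gives $\mathcal H=4q_0^3+O(1/x)$. By (5.7), the difference

$$\partial_k\Phi-\sum_\alpha\mathcal H(\ell_\alpha)\,\partial_k\ell_\alpha$$

is therefore $O(1/R)+o(1)$ at $\nu_1=-iR$. Its $\nu_1$-derivative tends to zero locally uniformly on $\mathcal X$. Letting first $\hbar\to0$ and then $R\to\infty$ completes the proof. ∎

## 6. Concluding Remarks.

Theorems 1.1–1.3 cover all real parameters and all real directions at infinity. We leave three questions open.

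1. For $t_2=t_5=0$, the linearized equation suggests a pole-free sector $-3\pi/7<\arg z<9\pi/7$. This is larger than the half-plane obtained here, and would be the analogue of the result of [CHT14].
2. The positivity (1.3) singles out one solution. Our argument does not treat the other Stokes data discussed in [Hay25].
3. Proposition 3.1 applies to any chain of matrices with quartic potentials. It may give pole-free solutions of higher string equations.
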